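\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}

\renewcommand\S{{\mathcal S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator\SYT{SYT}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\ldes{ldes}
\DeclareMathOperator\lds{lds}
\DeclareMathOperator\bl{bl}
\DeclareMathOperator\bp{bp}
\DeclareMathOperator\lev{lev}
\DeclareMathOperator\col{col}
\DeclareMathOperator\tp{top}
\DeclareMathOperator\stat{stat}
\DeclareMathOperator\Ltr{ltrMax}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
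\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Block profiles and Schur-positivity]{Block profiles of permutations\\ and Schur-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin, Bagno and Roichman proved that the $321$-avoiding permutations with $k$ blocks form a Schur-positive set. We remove the avoidance hypothesis. To each permutation we attach a composition, its \emph{block profile}, which is additive under direct sums and reduces to the block number in the $321$-avoiding case. The permutations with any given profile form a Schur-positive set, whose Schur coefficients count standard Young tableaux with a given first column. This extends the theorem to every decreasing pattern and to the whole symmetric group. We also show that the change of statistic is necessary: exactly three pattern classes closed under direct sums are Schur-positive with respect to the ordinary block number.
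\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A set $A$ of permutations in the symmetric group $\S_n$ is called \emph{symmetric} if its descent enumerator
\[
\Q(A):=\sum_{\pi\in A}\F_{n,\Des(\pi)},
\]
written in terms of Gessel's fundamental quasi-symmetric functions, is a symmetric function. It is \emph{Schur-positive} if $\Q(A)$ is a nonnegative combination of Schur functions. The search for such sets goes back to Gessel and Reutenauer~\cite{GR}. For the sets $\S_n(\Pi)$ of permutations avoiding a set of patterns $\Pi$, see~\cite{HPS, BS, Le}.

Adin, Bagno and Roichman~\cite{ABR} found an example based on the \emph{block number} $\bl(\pi)$, the number of irreducible summands of $\pi$ under the direct sum $\oplus$. Their main theorem \cite[Theorem 1.2]{ABR} states that $Bl_{n,k}:=\{\pi\in\S_n(321):\bl(\pi)=k\}$ is Schur-positive, with
\begin{equation}\label{eq:ABR}
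\Q(Bl_{n,k})=\operatorname{ch}\bigl(\chi^{(n-1,n-k)}\downarrow^{\S_{2n-k-1}}_{\S_n}\bigr)\qquad(1\le k\le n-1).
\end{equation}
They derived it from an equi-distribution on $\S_n(321)$ between $\bl(\pi)$ and $n-\ldes(\pi^{-1})$, where $\ldes$ is the last descent. Rubey~\cite{Rubey} then showed that these two statistics are jointly symmetric. Fu, Lin and Wang~\cite{FLW} found related symmetries on other Catalan and Schr\"oder classes. Bagno, Biagioli, Jouhet and Roichman~\cite{BBJR} proved an analogue of~\eqref{eq:ABR} for fully commutative elements of type~$B$.

The avoidance hypothesis cannot simply be dropped. The seven permutations in $\S_4$ with two blocks have enumerator
\begin{equation}\label{eq:seven}
s_{(3,1)}+s_{(2,2)}+s_{(2,1,1)}-\F_{4,\{1,3\}},
\end{equation}
which is not symmetric. We show that~\eqref{eq:ABR} is nevertheless a special case of a theorem about all permutations.

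\medskip

For a word $u$ with distinct letters, let $u'$ be the word left after its left-to-right maxima are deleted. The \emph{level} of a letter $v$ of $u$ is defined recursively. Let $x$ be the largest letter of $u'$ smaller than $v$, and put
\[
\lev_u(v):=\begin{cases}
1+\lev_{u'}(x),&\text{if $x$ exists and some letter $\ge v$ is to its left in $u$;}\\
1,&\text{otherwise.}
\end{cases}
\]
Let $\bl_j(\pi)$ be the number of letters of level $j$ in $\pi$. The \emph{block profile} of $\pi\in\S_n$ is
\[
\bp(\pi):=(\bl_1(\pi),\bl_2(\pi),\ldots).
\]
Trailing zeros are ignored. By Proposition~\ref{prop:basic}, this is a composition of $n$ whose number of parts is the length of a longest decreasing subsequence of $\pi$. It satisfies $\bp(\pi\oplus\sigma)=\bp(\pi)+\bp(\sigma)$, and it equals $(\bl(\pi),n-\bl(\pi))$ when $\pi$ avoids $321$.

For a standard Young tableau $T$ of size $n$ with first column $a_1<\dots<a_d$, let
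\[
\col(T):=(a_2-a_1,\ \ldots,\ a_d-a_{d-1},\ n+1-a_d).
\]
The following is the main theorem of the paper.

\begin{theorem}\label{thm:main}
For every composition $\gamma$ of $n$, the set $Bl_\gamma:=\{\pi\in\S_n:\bp(\pi)=\gamma\}$ is Schur-positive, and
\[
\Q(Bl_\gamma)=\sum_{\lambda\vdash n}|\{T\in\SYT(\lambda):\col(T)=\gamma\}|\,s_\lambda .
\]
\end{theorem}

Thus $\S_n$ is partitioned into $2^{n-1}$ Schur-positive sets, compatibly with direct sums. The $n$ sets indexed by compositions with at most two parts are the sets $Bl_{n,k}$ of~\cite{ABR}.

Keeping only the first part of the profile extends~\eqref{eq:ABR} to every decreasing pattern $\delta_m:=m\cdots21$. Write $f^{\lambda/\mu}:=|\SYT(\lambda/\mu)|$, and let $e_j^\perp$ be the adjoint of multiplication by the elementary symmetric function $e_j$.

\begin{corollary}\label{cor:d}
For $d\ge2$ and $1\le k\le n-1$,
\[
\Q(\{\pi\in\S_n(\delta_{d+1}):\bl_1(\pi)=k\})
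=\sum_{\substack{\lambda\vdash n\\ \ell(\lambda)\le d}}f^{\lambda/(k,1)}s_\lambda
=(e_{d-1}^\perp)^{n-k-1}s_\nu,
\]
where $\nu=(n-1,\,n-k,\,(n-k-1)^{d-2})$.
\end{corollary}

The case $d=2$ is~\eqref{eq:ABR}, since $e_1^\perp$ corresponds to restriction of characters. For $d\ge n$ there is no avoidance condition.

As in~\cite{ABR}, Schur-positivity comes from an equi-distribution. Put $\pi^{(0)}:=\pi$ and $\pi^{(j)}:=(\pi^{(j-1)})'$, and let
\[
t_j(\pi):=\max\pi^{(j-1)}-\max\pi^{(j)},
\]
where the empty word has maximum $0$. Let $\rho_i(\pi)$ be the maximal length of a decreasing subsequence ending in position $i$, and call $\rho(\pi):=\rho_1(\pi)\cdots\rho_n(\pi)$ the \emph{rank word} of $\pi$.

\begin{theorem}\label{thm:equi}
For every sequence $r$ of $n$ positive integers,
\[
\sum_{\substack{\pi\in\S_n\\ \rho(\pi)=r}}\ \prod_{j\ge1}q_j^{\bl_j(\pi)}
=\sum_{\substack{\pi\in\S_n\\ \rho(\pi)=r}}\ \prod_{j\ge1}q_j^{t_j(\pi)} .
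\]
\end{theorem}

\begin{remark}
We have $t_1(\pi)=n-\ldes(\pi^{-1})$, and the $1$'s in $\rho(\pi)$ mark the left-to-right maxima. So the case $r\in\{1,2\}^n$ is \cite[Theorem 1.3]{ABR}. Rubey's joint symmetry also extends to all of $\S_n$; see Proposition~\ref{prop:sym}.
\end{remark}

To prove Theorem~\ref{thm:equi} we pass to words with real letters and construct a volume-preserving map. Each step of the construction is an instance of Stanley's transfer map~\cite{StTwo}.

Finally, we determine how far the ordinary block number can go. For a set $\B$ of $\oplus$-irreducible permutations, of arbitrary sizes, let $\B_{n,k}$ consist of the permutations in $\S_n$ having exactly $k$ blocks, all of them in $\B$.

\begin{theorem}\label{thm:rigid}
For nonempty $\B$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\B_{n,k}$ is Schur-positive for all $n$ and $k$.
\item[(b)] $\B_{n,1}$ and $\B_{n,2}$ are symmetric for all $n$.
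\item[(c)] There is a bijection, preserving size and descent set, from $\B$ onto one of the sets $\{1\}$, $\ \bigcup_n Bl_{n,1}$, $\ \{\delta_n:n\ge1\}$.
\end{enumerate}
In particular, the only nonempty pattern classes which are closed under $\oplus$, and are symmetric for each size and block number, are those avoiding $\{21\}$, $\{321\}$ and $\{231,312\}$.
\end{theorem}

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:profile} establishes the basic properties of the block profile. Theorem~\ref{thm:equi} is proved in Section~\ref{sec:equi}, Theorem~\ref{thm:main} and its corollaries in Section~\ref{sec:schur}, and Theorem~\ref{thm:rigid} in Section~\ref{sec:rigid}. Section~\ref{sec:final} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Statistics on words and on SYT}

A \emph{word} is a finite sequence $u=u_1\cdots u_n$ of distinct positive real numbers. Permutations are regarded as words in one-line notation. The \emph{pattern} of a word is the permutation with the same relative order. We write $[n]:=\{1,\ldots,n\}$ and
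\[
\Des(u):=\{i:u_i>u_{i+1}\},\qquad \Ltr(u):=\{i:u_i=\max(u_1,\ldots,u_i)\}.
\]
The last descent is $\ldes(u):=\max(\Des(u)\cup\{0\})$, and $\lds(u)$ is the maximal length of a decreasing subsequence.

The definitions of $u'$, $u^{(j)}$, $t_j(u)$ and $\rho(u)$ in the introduction apply to all words. Letters are not renumbered after a deletion. The successive layers of left-to-right maxima are, up to reversing the order of the alphabet, the piles of patience sorting; see~\cite{BL}. The next observation is standard.

\begin{obs}\label{obs:rank}
The word $u^{(j)}$ consists of the letters $u_i$ with $\rho_i(u)>j$. The rank word $\rho(u)$ is determined by $\Ltr(u)$ and $\rho(u')$. Moreover,
\[
\Des(u)=\{i:\rho_i(u)<\rho_{i+1}(u)\}.
\]
\end{obs}

\begin{proof}
The left-to-right maxima are the letters of rank $1$. In a decreasing subsequence of $u$, only the first letter can be a left-to-right maximum. Conversely, every nonempty decreasing subsequence of $u'$ extends to the left in $u$. So passing to $u'$ lowers each surviving rank by exactly $1$, which gives the first two claims.

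If $u_i>u_{i+1}$, then $\rho_{i+1}>\rho_i$. Otherwise $u_i$ can replace $u_{i+1}$ at the end of any decreasing subsequence, so $\rho_i\ge\rho_{i+1}$.
\end{proof}

For $\pi\in\S_n$, the sequence $\tp(\pi):=(t_1(\pi),t_2(\pi),\ldots)$ is a composition of $n$. Since $\max\pi^{(j)}$ is the largest letter which ends a decreasing subsequence of length $j+1$, we obtain the following.

\begin{obs}\label{obs:top}
The sum $t_1(\pi)+\dots+t_j(\pi)$ is the largest $k\le n$ such that the $k$ largest letters of $\pi$ contain no decreasing subsequence of length $j+1$. In particular, $t_1(\pi)=n-\ldes(\pi^{-1})$.
\end{obs}

Tableaux are drawn in English notation, and $\SYT(\lambda/\mu)$ is the set of standard Young tableaux of shape $\lambda/\mu$; it is empty if $\mu\not\subseteq\lambda$. An entry $i$ is a descent of a tableau if $i+1$ lies in a lower row. We need three classical properties of the RSK correspondence $\pi\mapsto(P_\pi,Q_\pi)$; see \cite[Ch.~3]{Sagan} and \cite[Ch.~7]{EC2}.

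\begin{fact}\label{fact:RSK}
We have $\Des(Q_\pi)=\Des(\pi)$. The tableau $P_\pi$ has $\lds(\pi)$ rows. The entries $\le k$ of $P_\pi$ form the insertion tableau of the subword of $\pi$ on the letters $\le k$.
\end{fact}

\subsection{Symmetric and quasi-symmetric functions}

For $D\subseteq[n-1]$, the function $\F_{n,D}$ is the sum of the monomials $x_{i_1}\cdots x_{i_n}$ with $i_1\le\dots\le i_n$ and $i_j<i_{j+1}$ for all $j\in D$. Gessel's expansion \cite[Theorem 7.19.7]{EC2} reads
\begin{equation}\label{eq:Gessel}
s_\lambda=\sum_{T\in\SYT(\lambda)}\F_{n,\Des(T)}.
\end{equation}
Hence the Knuth class $\{\pi:P_\pi=T\}$ has enumerator $s_\lambda$, where $\lambda$ is the shape of $T$.

The linear map $\F_{n,D}\mapsto\F_{n,n-D}$ amounts to reversing any finite list of variables, so it fixes symmetric functions. The linear map $\F_{n,D}\mapsto\F_{n,[n-1]\setminus D}$ sends $s_\lambda$ to the Schur function of the conjugate shape, by transposition in~\eqref{eq:Gessel}.

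A composition $\gamma=(\gamma_1,\ldots,\gamma_\ell)$ of $n$, with $\ell=\ell(\gamma)$ parts, cuts $[n]$ into consecutive \emph{segments} of lengths $\gamma_1,\ldots,\gamma_\ell$.

\begin{obs}\label{obs:test}
Suppose that $\sum_{\pi\in\S_n}w(\pi)\F_{n,\Des(\pi)}$ is symmetric, for some real weights $w(\pi)$. Then the total weight of the permutations which increase on each segment of $\gamma$ does not depend on the order of the parts of $\gamma$. The same holds with ``decrease'' in place of ``increase''.
\end{obs}

Indeed, the first total is the coefficient of $x_1^{\gamma_1}\cdots x_\ell^{\gamma_\ell}$. The second is the same coefficient after all descent sets are complemented.

\section{The block profile of a permutation}\label{sec:profile}

\subsection{Definitions}

For $\pi\in\S_m$ and $\sigma\in\S_n$, the \emph{direct sum} $\pi\oplus\sigma$ is the word $\pi$ followed by the word $\sigma$ with $m$ added to each letter. The \emph{blocks} of a permutation are the factors in its unique decomposition into $\oplus$-irreducible permutations. A letter $v$ is the smallest letter of a block exactly when no letter $<v$ has a letter $\ge v$ to its left.

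We shall need levels of real numbers as well as of letters.

\begin{definition}\label{def:level}
Let $u$ be a nonempty word and let $0<z\le\max u$. Let $x$ be the largest letter of $u'$ smaller than $z$. If $x$ exists and some letter $\ge z$ is to the left of $x$ in $u$, put $\lev_u(z):=1+\lev_{u'}(x)$. Otherwise put $\lev_u(z):=1$.
\end{definition}

The level of the letter in a given position depends only on the pattern of $u$. For a letter $v$, let $v^-$ be the next smaller letter of $u$, or $0$ if there is none. The function $\lev_u$ is constant on $(v^-,v]$. So the total length of the set of points of level $j$ is
\begin{equation}\label{eq:L}
L_j(u):=\sum_{v:\ \lev_u(v)=j}(v-v^-),
\end{equation}
where the sum is over letters of $u$. Note that $\sum_jL_j(u)=\max u$, and that $L_j(\pi)=\bl_j(\pi)$ for a permutation $\pi$.

\begin{example}
For $\pi=3241$ we have $\pi'=21$ and $\pi''=1$. The letters $1,2,3$ have levels $1,2,3$. The letter $4$ has level $1$, because no letter $\ge4$ is to the left of $2$. So $\bp(\pi)=(2,1,1)$, although $\pi$ is irreducible. Its descent set is $\{1,3\}$, and it supplies the term missing from~\eqref{eq:seven}.
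\end{example}

\subsection{Basic properties}

\begin{proposition}\label{prop:basic}
Let $\pi\in\S_n$, and let $\sigma$ be any permutation.
\begin{enumerate}
\item[(i)] $\bl_j(\pi)>0$ if and only if $j\le\lds(\pi)$.
\item[(ii)] $\bl_j(\pi\oplus\sigma)=\bl_j(\pi)+\bl_j(\sigma)$ for all $j$.
\item[(iii)] If $\pi$ avoids $321$, then $\bp(\pi)=(\bl(\pi),n-\bl(\pi))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We show by induction on length that the set of levels of the letters of a word $u$ is $[\lds(u)]$. For nonempty $u$, no level exceeds $1+\lds(u')=\lds(u)$, and the smallest letter has level $1$. Each letter $x$ of $u'$ has a larger letter to its left in $u$. Hence the next larger letter of $u$ exists and has level $1+\lev_{u'}(x)$. So all the other levels occur.

(ii) Let $u=ab$ be a concatenation in which every letter of $a$ is smaller than every letter of $b$. Then $u'=a'b'$. We show by induction on length that each letter $v$ has the same level in $u$ as in its own factor.

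Suppose that $v$ lies in $a$, or that $v$ lies in $b$ and $b'$ has a letter smaller than $v$. Then the letter $x$ of Definition~\ref{def:level}, if there is one, and the condition on it are the same in $u$ and in the factor. So the induction hypothesis applies. In the remaining case $v$ lies in $b$, and $x$ is absent or lies in $a$. Both levels are then $1$.

(iii) Here $\pi'$ is increasing. The smallest letter of a block has level $1$. If $v$ is any other letter, then some $y<v$ has a letter $\ge v$ to its left. This $y$ belongs to $\pi'$. The largest letter $x<v$ of $\pi'$ is then weakly to the right of $y$, so $\lev_\pi(v)>1$. Thus $\bl_1(\pi)=\bl(\pi)$, and by (i) all other letters have level $2$.
\end{proof}

\section{Equi-distribution}\label{sec:equi}

Let $W_n\subseteq\R^n$ be the set of words of length $n$, with Lebesgue measure. We shall construct a map on $W_n$ which preserves volume and the rank word, and which turns $L_j$ into $t_j$.

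Let $M(u)$ be the sequence of running maxima, $M_i(u):=\max(u_1,\ldots,u_i)$. It records the positions and the values of the left-to-right maxima. For positive numbers $h_1\le\dots\le h_m$, put
\[
K(h):=\{y\in W_m: y_p<h_p\text{ for all }p\}.
\]
Since $h$ is weakly increasing,
\begin{equation}\label{eq:K}
y\in K(h)\iff M_p(y)<h_p\text{ for all }p.
\end{equation}

If $u'$ has length $m$, the \emph{ceiling} of $u$ is the sequence $h=(h_1,\ldots,h_m)$, where $h_p$ is the largest letter of $u$ to the left of the $p$-th letter of $u'$. It is weakly increasing and depends only on $M(u)$.

\begin{obs}\label{obs:fiber}
Fix a sequence $M$ of running maxima, with ceiling $h$. Then $u\mapsto u'$ is a bijection from $\{u:M(u)=M\}$ onto the set of words in $K(h)$ which share no letter with $M$. This set has full measure in $K(h)$.
\end{obs}

\begin{definition}\label{def:Theta}
Let $y\in K(h)$ have letters $x_1<\dots<x_m$, with $x_i$ in position $p_i$. Put $x_{m+1}:=\infty$ and
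\begin{equation}\label{eq:Delta}
\Delta_i:=\min(x_{i+1},h_{p_i})-x_i\qquad(1\le i\le m).
\end{equation}
The word $\Theta_h(y)$ is obtained from $y$ by replacing each $x_i$ with $\Delta_1+\dots+\Delta_i$.
\end{definition}

\begin{definition}\label{def:Phi}
Let $\Phi_0$ fix the empty word. For $n\ge1$ and $u\in W_n$ with ceiling $h=(h_1,\ldots,h_m)$, obtain $\Phi_n(u)$ from $u$ by keeping the left-to-right maxima in place and replacing the subword $u'$ with $\Phi_m(\Theta_h(u'))$.
\end{definition}

The recursion terminates because $m<n$, and all these maps are piecewise linear. A new letter may happen to equal a retained one. We shall see that this affects only a set of measure zero, on which $\Phi_n$ is left undefined.

\begin{example}
Let $u=(6,1,20,11,3)$. The letters $1,3,6,11,20$ have levels $1,2,2,2,3$, so $(L_1,L_2,L_3)=(1,10,9)$. Here $u'=(1,11,3)$, $h=(6,20,20)$ and $\Delta=(2,8,9)$. Thus
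\[
\Theta_h(u')=(2,19,10),\qquad \Phi_3(2,19,10)=(2,19,9),
\]
and $\Phi_5(u)=(6,2,20,19,9)$. This word has $(t_1,t_2,t_3)=(1,10,9)$. Both $u$ and $\Phi_5(u)$ have rank word $12123$.
\end{example}

\begin{theorem}\label{thm:Phi}
Up to sets of measure zero, $\Phi_n$ is a volume-preserving bijection of $W_n$ which satisfies
\[
M(\Phi_n(u))=M(u),\qquad \rho(\Phi_n(u))=\rho(u),\qquad t_j(\Phi_n(u))=L_j(u)\quad(j\ge1).
\]
\end{theorem}

The proof rests on two lemmas. The first is a special case of the transfer between order and chain polytopes~\cite{StTwo}, in the marked form of Ardila, Bliem and Salazar~\cite{ABS}. The polytope involved is that of Pitman and Stanley~\cite{PS}. We include the short argument.

\begin{lemma}\label{lem:Theta}
The map $\Theta_h$ is a bijection of $K(h)$ which preserves volume and pattern.
\end{lemma}

\begin{proof}
Fix the pattern, that is, the positions $p_1,\ldots,p_m$, and write $g_i:=h_{p_i}$. The words in $K(h)$ with this pattern are parametrized by
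\[
U:=\{x\in\R^m:\ 0<x_1<\dots<x_m,\ \ x_i<g_i\text{ for all }i\}.
\]
Formula~\eqref{eq:Delta} defines a map $x\mapsto\Delta$ on all of $\R^m$. Each $\Delta_i$ is $-x_i$ plus a function of the later coordinates, so this map is bijective and preserves volume. Its inverse is computed from $x_i=\min(x_{i+1},g_i)-\Delta_i$, for $i=m,\ldots,1$. This gives
\[
x_1=\min_{1\le i\le m}\,(g_i-\Delta_1-\dots-\Delta_i).
\]

Now $x\in U$ if and only if all $\Delta_i>0$ and $x_1>0$. By the last formula, this holds if and only if the vector of partial sums of $\Delta$ lies in $U$. Taking partial sums is also a volume-preserving bijection of $\R^m$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:shift}
If $u$ is a nonempty word with ceiling $h$, then $L_{j+1}(u)=L_j(\Theta_h(u'))$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Use the notation of Definition~\ref{def:Theta}, with $y=u'$. The largest letter of $u'$ below $z$ is $x_i$ exactly when $x_i<z\le x_{i+1}$. Some letter $\ge z$ is to the left of $x_i$ in $u$ exactly when $z\le h_{p_i}$. So the points of level greater than $1$ form the disjoint intervals
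\[
\bigl(x_i,\ \min(x_{i+1},h_{p_i})\bigr]\qquad(1\le i\le m).
\]
The $i$-th interval has length $\Delta_i$ and level $1+\lev_{u'}(x_i)$. Therefore
\[
L_{j+1}(u)=\sum_{i:\ \lev_{u'}(x_i)=j}\Delta_i .
\]

The word $\Theta_h(u')$ has the same pattern as $u'$. Its $i$-th smallest letter $v$ thus has level $\lev_{u'}(x_i)$, and $v-v^-=\Delta_i$. By~\eqref{eq:L}, the same sum equals $L_j(\Theta_h(u'))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
We use induction on $n$, the case $n=0$ being trivial, and ignore sets of measure zero.

Fix the set $I$ of positions of the left-to-right maxima, and fix their values. Let $h$ be the resulting ceiling, of length $m=n-|I|<n$. By induction $\Phi_m$ preserves running maxima. By~\eqref{eq:K}, it therefore restricts to a volume-preserving bijection of $K(h)$. By Lemma~\ref{lem:Theta}, $\Phi_m\circ\Theta_h$ is also a volume-preserving bijection of $K(h)$.

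By Observation~\ref{obs:fiber}, $\Phi_n$ is thus defined on almost all words with the given left-to-right maxima, and it permutes these words, preserving $m$-dimensional volume. Integrate over the values of the maxima, using Fubini's theorem, and sum over $I$. It follows that $\Phi_n$ is a volume-preserving bijection of $W_n$ which preserves $M$.

Put $\tilde u:=\Phi_n(u)$. Then $\Ltr(\tilde u)=\Ltr(u)$ and $\tilde u'=\Phi_m(\Theta_h(u'))$. Both $\Theta_h$ and $\Phi_m$ preserve rank words, so $\rho(\tilde u)=\rho(u)$ by Observation~\ref{obs:rank}. For $j\ge1$, the induction hypothesis and Lemma~\ref{lem:shift} give
\[
t_{j+1}(\tilde u)=t_j(\tilde u')=L_j(\Theta_h(u'))=L_{j+1}(u).
\]
Finally, $\sum_jt_j(\tilde u)=\max\tilde u=\max u=\sum_jL_j(u)$. Hence $t_1(\tilde u)=L_1(u)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Both sides are polynomials, so we may take $q_1,\ldots,q_n$ to be positive real numbers. For $\pi\in\S_n$, let $C_\pi\subseteq W_n$ be the set of words with pattern $\pi$. Write the $v$-th smallest letter of $u\in C_\pi$ as $\xi_1+\dots+\xi_v$. This identifies $C_\pi$ with $(0,\infty)^n$ and preserves volume. In these coordinates,
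\[
L_j(u)=\sum_{v:\ \lev_\pi(v)=j}\xi_v,\qquad
t_j(u)=\sum_{\max\pi^{(j)}<v\le\max\pi^{(j-1)}}\xi_v .
\]
The two sums have $\bl_j(\pi)$ and $t_j(\pi)$ terms, respectively. Since $\int_0^\infty e^{-\xi/q}\,d\xi=q$, we get
\begin{align*}
\int_{C_\pi}\exp\Bigl(-\sum_jL_j(u)/q_j\Bigr)\,du&=\prod_jq_j^{\bl_j(\pi)},\\
\int_{C_\pi}\exp\Bigl(-\sum_jt_j(u)/q_j\Bigr)\,du&=\prod_jq_j^{t_j(\pi)}.
\end{align*}
Sum each identity over all $\pi$ with $\rho(\pi)=r$. The left sides become integrals over $\{u\in W_n:\rho(u)=r\}$, and these are equal by Theorem~\ref{thm:Phi}.
\end{proof}

\begin{example}\label{ex:five}
Five permutations have rank word $12123$:
\[
\begin{array}{c|ccccc}
\pi&21543&31542&41532&32541&42531\\ \hline
\bp(\pi)&(2,2,1)&(1,3,1)&(1,2,2)&(2,1,2)&(1,1,3)\\
\tp(\pi)&(1,1,3)&(1,2,2)&(2,1,2)&(1,3,1)&(2,2,1)
\end{array}
\]
\end{example}

In this example the joint distribution of $\bp$ and $\tp$ is not symmetric. That of their first parts always is. This follows from a theorem of Elizalde and Rubey \cite[Theorem 2.1]{ER}, which suggested the definition of $\bl_1$. Their theorem concerns the north-east lattice paths lying weakly between a lower and an upper boundary path with common endpoints. It states that the numbers of east steps shared with the two boundaries have a symmetric joint distribution.

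\begin{proposition}\label{prop:sym}
Prescribe $\Ltr(\pi)$ and the pattern of $\pi'$. On the resulting subset of $\S_n$, the statistics $\bl_1(\pi)$ and $n-\ldes(\pi^{-1})$ have a symmetric joint distribution.
\end{proposition}

When the pattern of $\pi'$ is increasing, this is Rubey's theorem~\cite{Rubey}.

\begin{proof}
Let $\Ltr(\pi)=\{1=i_1<\dots<i_s\}$ and $i_{s+1}:=n+1$. Let $\sigma\in\S_m$ be the pattern of $\pi'$. Write the entries of $\sigma$ in the positions outside $\Ltr(\pi)$. Let $b_a$ be the largest of them to the left of position $i_{a+1}$, or $0$ if there is none. Let $c_a$ be the number of letters of $\pi'$ smaller than $\pi(i_a)$.

The map $\pi\mapsto c$ is a bijection onto the integer sequences $c_1\le\dots\le c_s$ with $b_a\le c_a\le m$ for all $a$. Regard $c$ as the list of heights of the east steps of a lattice path from $(0,0)$ to $(s,m)$. The number of upper contacts is $|\{a:c_a=m\}|=t_1(\pi)$. It remains to show that $\bl_1(\pi)=|\{a:c_a=b_a\}|$.

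If $v-1$ is a letter of $\pi'$, then $v$ has level greater than $1$. If $v=\pi(i_a)+1$ with $a<s$, then the leftmost letter $\ge v$ is in position $i_{a+1}$. So $v$ has level $1$ if and only if either $c_a=0$ or the entry $c_a$ of $\sigma$ is to the left of that position. As $c_a\ge b_a$, this means $c_a=b_a$. The only other letter is $1$. It has level $1$, and is matched with the equality $c_s=b_s=m$.
\end{proof}

\section{Schur-positivity}\label{sec:schur}

We pass from equi-distribution to Schur-positivity by way of Knuth classes, following~\cite{ABR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rank word determines the descent set, by Observation~\ref{obs:rank}. So Theorem~\ref{thm:equi} gives
\[
\Q(Bl_\gamma)=\Q(A),\qquad\text{where } A:=\{\pi\in\S_n:\tp(\pi)=\gamma\}.
\]

Define $\pi^*(i):=n+1-\pi(n+1-i)$. Decreasing subsequences among the $k$ largest letters of $\pi$ correspond to decreasing subsequences among the $k$ smallest letters of $\pi^*$. By Observation~\ref{obs:top} and Fact~\ref{fact:RSK}, the sum $t_1(\pi)+\dots+t_j(\pi)$ is therefore the largest $k$ such that $1,\ldots,k$ all lie in the first $j$ rows of $P_{\pi^*}$. This $k$ is one less than the first entry of row $j+1$, or is $n$ if there is no such row. Hence
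\[
\tp(\pi)=\col(P_{\pi^*}).
\]

It follows that $A^*:=\{\pi^*:\pi\in A\}$ is the union of the Knuth classes of the tableaux $T$ with $\col(T)=\gamma$. So $\Q(A^*)$ is the sum of Schur functions in the statement. Since $\Des(\pi^*)=n-\Des(\pi)$ and $\Q(A^*)$ is symmetric, $\Q(A)=\Q(A^*)$.
\end{proof}

\begin{example}
The nine permutations in $\S_4$ with $\lds(\pi)=3$ split as follows:
\begin{align*}
Bl_{(2,1,1)}&=\{3214,\ 3241,\ 1432\},\\
Bl_{(1,2,1)}&=\{4213,\ 4132,\ 2431\},\\
Bl_{(1,1,2)}&=\{4312,\ 4231,\ 3421\}.
\end{align*}
In each line the descent sets are $\{1,2\},\{1,3\},\{2,3\}$, so the enumerator is $s_{(2,1,1)}$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:d}]
By Proposition~\ref{prop:basic}(i), the set in question is the union of the sets $Bl_\gamma$ with $\gamma_1=k$ and $\ell(\gamma)\le d$. The corresponding tableaux have at most $d$ rows, with $1,\ldots,k$ in the first row and $k+1$ in the second. This gives the first equality.

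For the second, put $N:=n-k-1$, so that $\nu=(k,1,0^{d-2})+(N^d)$. The coefficient of $s_\lambda$ in $(e_{d-1}^\perp)^Ns_\nu$ is $\langle s_\nu,e_{d-1}^Ns_\lambda\rangle$. By the Pieri rule, it counts the chains
\[
\lambda=\mu^0\subset\mu^1\subset\dots\subset\mu^N=\nu
\]
in which each step adds a vertical strip of size $d-1$. There are none if $\ell(\lambda)>d$.

Otherwise, each step adds a cell to all but one of the first $d$ rows. The vectors $\mu^i-(i^d)$ are weakly decreasing, and each comes from the previous one by lowering one coordinate by $1$. The last is $(k,1,0^{d-2})$, so all of them are partitions. This is a bijection onto the saturated chains from $\lambda$ down to $(k,1)$ in Young's lattice, which are counted by $f^{\lambda/(k,1)}$.
\end{proof}

\begin{remark}
Summing Theorem~\ref{thm:main} over all $\gamma$ with $\gamma_1\ge k$, for $1\le k\le n$, gives
\[
\Q(\{\pi\in\S_n:\bl_1(\pi)\ge k\})=\sum_{\lambda\vdash n}f^{\lambda/(k)}s_\lambda=s_{(k)}\,s_{(1)}^{\,n-k}.
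\]
In particular, exactly $n!/k!$ permutations in $\S_n$ have $\bl_1(\pi)\ge k$.
\end{remark}

Following \cite[Section 6.2]{ABR}, call a pair $(\Pi,\stat)$ \emph{Schur-positive} if all the sets $\{\pi\in\S_n(\Pi):\stat(\pi)=k\}$ are Schur-positive. The closing problem of~\cite{ABR} asks for further such pairs which are not invariant under Knuth relations. The statistic $\bl_1$ is not invariant, since it separates the Knuth equivalent permutations $213$ and $231$. We can determine all the single patterns for which it works.

\begin{corollary}
Let $\sigma\in\S_m$ with $m\ge3$. The pair $(\{\sigma\},\bl_1)$ is Schur-positive if and only if $\sigma=\delta_m$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:basic}(i).

Conversely, suppose that the pair is Schur-positive. Then $\{\sigma\}=\S_m\setminus\S_m(\sigma)$ is symmetric. Observation~\ref{obs:test}, applied to the rearrangements of $(2,1^{m-2})$, shows that $\sigma$ is monotone.

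Suppose that $\sigma$ is increasing, and let $n=m+1\ge4$. Let $X$ be the set of $\pi\in\S_n$ which contain $\sigma$ and have $\bl_1(\pi)=n-2$. It is the complement of a symmetric set in a symmetric set, so it is symmetric.

A permutation in $\S_n$ containing $\sigma$ avoids $321$ and cannot have two blocks $21$. By Proposition~\ref{prop:basic}(iii), $X$ therefore consists of the permutations with one block $231$ or $312$ and all other blocks of size $1$. Each has a single descent. The descents $1$ and $n-1$ occur once each, and the descent $2$ occurs twice. So three members of $X$ increase on the segments of $(1,1,n-2)$, but only two increase on those of $(1,n-2,1)$. This contradicts Observation~\ref{obs:test}.
\end{proof}

\section{Rigidity of the block number}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid}. It is convenient to allow weights. Assign a real weight $w(\sigma)$ to each $\oplus$-irreducible permutation $\sigma$, and give every permutation the product of the weights of its blocks. Call $w$ \emph{admissible} if
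\[
\sum_{\pi\in\S_n:\ \bl(\pi)=k}w(\pi)\F_{n,\Des(\pi)}
\]
is symmetric for all $n$ and for $k=1,2$.

For a composition $\gamma$ of $n$, let $N(\gamma)$ be the total weight of the irreducible permutations in $\S_n$ which decrease on each segment of $\gamma$. Let $R(\gamma)$ be the total weight of those whose maximal decreasing runs occupy exactly these segments. By inclusion-exclusion,
\begin{equation}\label{eq:R}
R(\gamma)=\sum_\eta(-1)^{\ell(\gamma)-\ell(\eta)}N(\eta),
\end{equation}
where $\eta$ runs over the coarsenings of $\gamma$, including $\gamma$ itself.

\begin{lemma}\label{lem:swap}
If $w$ is admissible, then $N(\gamma)$ does not depend on the order of the parts of $\gamma$. Moreover,
\[
N(\mu,a)\,N(b,\nu)=N(\mu,b)\,N(a,\nu)
\]
for all positive integers $a,b$ and all, possibly empty, compositions $\mu,\nu$.
\end{lemma}

\begin{proof}
The first claim is Observation~\ref{obs:test}. Two adjacent blocks meet at an ascent. So the two-block permutations which decrease on the segments of $\gamma=(\gamma_1,\ldots,\gamma_\ell)$ have total weight
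\[
\sum_{i=1}^{\ell-1}N(\gamma_1,\ldots,\gamma_i)\,N(\gamma_{i+1},\ldots,\gamma_\ell).
\]
By Observation~\ref{obs:test}, this sum is the same for $(\mu,a,b,\nu)$ and for $(\mu,b,a,\nu)$. The terms in which the two exchanged parts lie in the same factor agree, by the first claim. Hence the one remaining term agrees too.
\end{proof}

\begin{lemma}\label{lem:product}
Let $w$ be admissible, with $w(1)=1$. Put $\varepsilon_n:=w(\delta_n)$ and $c_n:=N(1^n)$. Then
\[
N(\gamma_1,\ldots,\gamma_\ell)=c_\ell\,\varepsilon_{\gamma_1}\cdots\varepsilon_{\gamma_\ell}.
\]
The sequence $(\varepsilon_n)$ determines all the numbers $c_n$, $N(\gamma)$ and $R(\gamma)$. In particular,
\[
c_1=1,\qquad c_2=\varepsilon_2,\qquad c_3=2\varepsilon_2^2-\varepsilon_3 .
\]
\end{lemma}

\begin{proof}
We have $N(n)=\varepsilon_n$. Taking $\mu$ empty and $a=1$ in Lemma~\ref{lem:swap} gives $N(b,\nu)=\varepsilon_bN(1,\nu)$. Applying this to each part in turn yields the product formula.

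For $n\ge2$ the identity permutation is reducible, so $R(1^n)=0$. By~\eqref{eq:R} and the product formula, this expresses $c_n$ in terms of $c_1,\ldots,c_{n-1}$ and the $\varepsilon_i$. For $n=2,3$ the equations are $c_2-\varepsilon_2=0$ and $c_3-2c_2\varepsilon_2+\varepsilon_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Clearly (a) implies (b).

Assume (c). The function $\Q(\B_{n,k})$ depends only on the sizes and descent sets of the members of $\B$, so we may take $\B$ to be one of the three listed sets. For the first, $\Q(\B_{n,k})$ is $s_{(n)}$ or $0$. For the second, $\B_{n,k}=Bl_{n,k}$ and Theorem~\ref{thm:main} applies. For the third, with $1\le k\le n$, every $(n-k)$-subset of $[n-1]$ occurs once as a descent set, so $\Q(\B_{n,k})=s_{(k,1^{n-k})}$ by~\eqref{eq:Gessel}. This proves (a).

Assume (b), so that the indicator function $w$ of $\B$ is admissible. We first show that $1\in\B$. Let $n$ be the smallest size of a member of $\B$, and suppose that $n\ge2$. Such a member has a descent, so $N(1^{n-2},2)$ and $N(1^n)$ are both positive. But Lemma~\ref{lem:swap} gives
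\[
N(1^{n-2},2)\,N(1^n)=N(1^{n-1})\,N(2,1^{n-1})=0,
\]
a contradiction. Thus Lemma~\ref{lem:product} applies, with all $\varepsilon_i\in\{0,1\}$.

Since $0\le R(i,1)=c_2\varepsilon_i-\varepsilon_{i+1}$, there is $r\in\{1,2,\ldots,\infty\}$ such that $\varepsilon_i=1$ exactly for $i\le r$. If $3\le r<\infty$, then $c_2=c_3=1$ and
\[
R(1,r-1,1)=c_3\varepsilon_{r-1}-2c_2\varepsilon_r+\varepsilon_{r+1}=-1,
\]
which is impossible. So $r\in\{1,2,\infty\}$. The three sets in (c) satisfy (b), and they have $r=1,2,\infty$, respectively. By Lemma~\ref{lem:product}, $\B$ has the same numbers $R(\gamma)$ as one of them. This is (c).

Finally, let $\B$ be the set of irreducible members of a pattern class closed under $\oplus$. The class then consists of all direct sums of members of $\B$. Suppose that (c) holds. If $r=1$, the class consists of the increasing permutations. If $r=\infty$, then $\B=\{\delta_n:n\ge1\}$, and we get the layered permutations, which are those avoiding $231$ and $312$. If $r=2$, then $321$ is not in the class, so $\B_{n,1}\subseteq Bl_{n,1}$ for all $n$. By (c) these sets have the same size, so they are equal.
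\end{proof}

The same lemma shows that the sets $Bl_{n,k}$ cannot be split further by an additive statistic.

\begin{proposition}\label{prop:norefine}
Let $s$ be an integer-valued statistic on $321$-avoiding permutations, with $s(\pi\oplus\sigma)=s(\pi)+s(\sigma)$. If all the sets $\{\pi\in Bl_{n,k}:s(\pi)=j\}$ are symmetric, then $s$ is a linear combination of the size and the block number.
\end{proposition}

\begin{proof}
After subtracting such a combination, we may assume that $s(1)=s(21)=0$. For $q>0$, give an irreducible permutation $\sigma$ the weight $q^{s(\sigma)}$ if it avoids $321$, and $0$ otherwise. This weight is admissible, and $(\varepsilon_n)=(1,1,0,0,\ldots)$ for every $q$. By Lemma~\ref{lem:product}, the sum $c_n=\sum_{\sigma\in Bl_{n,1}}q^{s(\sigma)}$ does not depend on $q$. So $s$ vanishes on irreducible permutations, and hence everywhere.
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

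\subsection{Inverses and bijections}

The block number is invariant under $\pi\mapsto\pi^{-1}$, while $\bl_1$ is not. This loss cannot be avoided. Suppose that a statistic $b$ on $\S_4$ agrees with $\bl$ on $\S_4(321)$, and is equi-distributed with $4-\ldes(\pi^{-1})$ jointly with $\Ltr$. The permutations with $\Ltr=\{1,3\}$ are $2143$, $3142$ and $3241$, and they force $b(3241)=2$. The inverse $4213$ has $\Ltr=\{1\}$, which forces $b(4213)=1$.

The map $\Phi_n$ acts on real words, and the pattern of $\Phi_n(u)$ is in general not determined by the pattern of $u$. So our proof of Theorem~\ref{thm:equi} does not give a bijection on permutations.

\begin{problem}
Find an explicit bijection of $\S_n$ which preserves $\rho$ and carries $\bp$ to $\tp$.
\end{problem}

\subsection{Further refinements}

Proposition~\ref{prop:norefine} shows that the block profile has no proper additive Schur-positive refinement on $321$-avoiding permutations. We do not know whether this holds on all permutations.

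\begin{problem}
Let $s$ be a statistic which is additive under $\oplus$, and suppose that all the sets $\{\pi\in Bl_\gamma:s(\pi)=j\}$ are Schur-positive. Must $s$ be a linear combination of $\bl_1,\bl_2,\ldots$?
\end{problem}

\end{document}
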